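\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\phib}{\boldsymbol{\phi}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\kL}{\widehat{\mathbf{k}}^{\mathrm{lasso}}_N}
\newcommand{\ClZ}{C_{\ell;Z}}
\newcommand{\mumin}{\mu_{\min;\ell}}
\newcommand{\mumax}{\mu_{\max;\ell}}
\newcommand{\Gh}{\widehat{\Gamma}}
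\newcommand{\Se}{\mathscr{S}_\varepsilon}
\newcommand{\sumL}{\sum_{\ell=0}^{L_N-1}}

\begin{document}

\title{A short proof of the LASSO oracle inequalities\\ for spherical autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the oracle inequalities of Caponera, Durastanti and Vidotto for LASSO estimators of spherical autoregressive kernels. It uses one tail bound for the inner product of two Gaussian vectors, together with the optimality condition of the estimator. The constants are explicit, the error bounds are smaller, and the required sample size is smaller than in the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background and motivations}

Time-dependent random fields on the unit sphere $\s$ serve as models for global data, for instance in Cosmology and in climate science. A tractable class is formed by the spherical autoregressions of order $p$, or $\operatorname{SPHAR}(p)$ processes, of \cite{CM}. These are the isotropic and stationary solutions of
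\begin{equation}\label{eq:model}
T(x,t)=\sum_{j=1}^p\bigl(\Phi_jT(\cdot,t-j)\bigr)(x)+Z(x,t),\qquad (x,t)\in\s\times\mathbb{Z}.
\end{equation}
Here $Z$ is a centered Gaussian isotropic field, independent and identically distributed over time, with angular power spectrum $\{\ClZ\}$, and $\Phi_j$ is the integral operator on $L^2(\s)$ with continuous kernel $k_j(\langle x,y\rangle)$. In terms of the Legendre polynomials $P_\ell$, we have, in $L^2([-1,1])$,
\begin{equation}\label{eq:kernel}
\ka=(k_1,\dots,k_p)=\sum_{\ell\ge0}\phib_\ell\,\frac{2\ell+1}{4\pi}P_\ell,\qquad \phib_\ell=(\phi_{\ell;1},\dots,\phi_{\ell;p})\in\R^p .
\end{equation}

Caponera, Durastanti and Vidotto \cite{CDV} estimate $\ka$ by a LASSO procedure and bound its error in $L^2$ and in $L^\infty$. Their proof adapts the scheme of Basu and Michailidis \cite{BM}. Sparse quadratic forms are first controlled through stability measures of vector-valued subprocesses. The empirical process is then treated by polarization and cross-spectral estimates. A covering argument over sparse vectors, followed by an extension lemma of Loh and Wainwright \cite{LW}, gives a restricted eigenvalue condition, and a deterministic argument concludes. The later work \cite{SCB}, on a variant of the estimator, is organized along the same scheme. We know of no other proof.

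The aim of this paper is to show that all the probabilistic steps can be replaced by a single scalar estimate. Each entry of the Gram matrix, and each coordinate of the empirical process, is an inner product of two Gaussian vectors with bounded covariances, so one Chernoff bound controls them all. No vector-valued spectral density, cross-spectrum, covering or extension lemma is needed.

The ingredients are classical. Deriving a restricted eigenvalue condition from entrywise bounds goes back at least to van de Geer and B\"uhlmann \cite{vdGB}. The closest earlier work is that of Kock and Callot \cite{KC}, who follow this route for vector autoregressions. Their penalty carries additional logarithmic factors, so their results do not yield the theorem of \cite{CDV}. Our deterministic step is the argument of \cite{BRT}, in a form close to \cite[Theorem 1]{KC}, started from the optimality condition as in \cite{KLT}. Our tail bound is a Gaussian Hanson--Wright inequality, proved by the computation of \cite{LM}. A penalty proportional to the $\ell_1$-norm of the coefficients, as in Corollary \ref{cor:l1}, was used for a Dantzig-type estimator in \cite{HLL}.

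\subsection{Notation and main results}

For a vector, $\norm{\cdot}_1,\norm{\cdot}_2,\norm{\cdot}_\infty$ are the usual norms and a prime denotes transposition. The norms $\norm{\cdot}_{L^2}$ and $\norm{\cdot}_{L^\infty}$ of a function $[-1,1]\to\R^p$ refer to the Lebesgue measure and the Euclidean norm. We write $a\succeq b$ if $a\ge cb$ for a suitable absolute constant $c>0$. The sparsity index $q_\ell$ is the number of non-zero entries of $\phib_\ell$. We set $q=\max_\ell q_\ell$ and assume, as in \cite{CDV}, that $q\geq1$.

\begin{condition}[Identifiability]\label{cond:id}
$\ClZ>0$ for every $\ell\ge0$; equivalently, the covariance operator of $Z(\cdot,t)$ is strictly positive.
\end{condition}

\begin{condition}[Stationarity]\label{cond:st}
For every $\ell\ge0$, the polynomial $\phi_\ell(z)=1-\sum_{j=1}^p\phi_{\ell;j}z^j$ has no zero with $\abs{z}\le1$.
\end{condition}

Let $\mumin$ and $\mumax$ be the minimum and the maximum of $\abs{\phi_\ell(z)}^2$ on the unit circle, and put
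\[
\alpha_\ell=\frac{\ClZ}{2\mumax},\qquad \beta_\ell=\frac{\ClZ}{\mumin},\qquad
\kappa_\ell=\frac{\mumax}{\mumin}=\frac{\beta_\ell}{2\alpha_\ell},\qquad \kappa=\sup_{\ell\ge0}\kappa_\ell .
\]
The model-dependent constants of \cite{CDV} are
\begin{equation}\label{eq:b}
b_1=\max\{\omega^2,1\},\quad \omega=54\,p\,\kappa,\qquad
b_2=4c_0\sup_{\ell\ge0}\ClZ\Bigl(1+\frac{1+\mumax}{\mumin}\Bigr),
\end{equation}
where $c_0$ is a large enough absolute constant; see Remark \ref{rem:b1} for the value of $\omega$.

The field is observed at times $1,\dots,n$, and $N=n-p$. Given a truncation level $L_N\ge1$ and a penalty $\lambda>0$, the estimator $\kL$ is any minimizer of
\begin{equation}\label{eq:lasso}
\frac1N\sum_{t=p+1}^n\Bigl\lVert T(\cdot,t)-\sum_{j=1}^p\Psi_jT(\cdot,t-j)\Bigr\rVert_{L^2(\s)}^2+\lambda\sum_{j=1}^p\norm{\Psi_j}_{\mathrm{TR}}
\end{equation}
over the kernels in the span of $P_0,\dots,P_{L_N-1}$. Here $\Psi_1,\dots,\Psi_p$ are the corresponding integral operators and $\norm{\cdot}_{\mathrm{TR}}$ is the trace norm. Finally, $\ka_N$ is the part of \eqref{eq:kernel} with $\ell<L_N$.

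\begin{theorem}\label{th:main}
Assume Conditions \ref{cond:id} and \ref{cond:st}, let $c_0\ge\sqrt6$, and suppose that
\begin{equation}\label{eq:N}
N\ge 9\,b_1\,q\log(pL_N),\qquad\text{or merely that}\qquad N\ge24\,(32\kappa q)^2\log(pL_N).
\end{equation}
Then, with probability at least $1-5e^{-\log(pL_N)}$, for every $\lambda\ge b_2\sqrt{\log(pL_N)/N}$,
\begin{align}
\norm{\kL-\ka}_{L^2}^2&\le\frac{\lambda^2}{8\pi^2}\sumL\frac{q_\ell}{\alpha_\ell^2}(2\ell+1)+\norm{\ka-\ka_N}_{L^2}^2,\label{eq:L2}\\
\norm{\kL-\ka}_{L^\infty}&\le\frac{\lambda}{4\pi}\sumL\frac{\sqrt{q_\ell}}{\alpha_\ell}(2\ell+1)+\norm{\ka-\ka_N}_{L^\infty}.\label{eq:Linf}
\end{align}
\end{theorem}

This contains \cite[Theorem 1.7]{CDV}, where the leading constants are $18/\pi^2$ and $3/\pi$, and where the $\Phi_j$ are assumed nuclear for the second bound. The conditional form of that result, \cite[Theorem 4.12]{CDV}, is recovered in Corollary \ref{cor:cond}.

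\begin{remark}[The constant $b_1$]\label{rem:b1}
In \cite{CDV} the hypothesis is $N\succeq b_1q\log(pL_N)$ with $\omega=c_3\kappa$, where $c_3$ is supplied by their Proposition 4.8. The proof of that proposition sets $\omega_\ell=54\,p\,\kappa_\ell$ and maximizes over $\ell$, which gives the value in \eqref{eq:b}. A dependence on $p$ is unavoidable there: we show in Section \ref{sub:const} that the proposition forces $c_3^2\succeq p$. The second condition in \eqref{eq:N} only needs $c_3^2\succeq q$, so it covers every admissible $c_3$.

Taking $c_3$ to be an absolute constant instead would give a stronger statement, which is not established in \cite{CDV}. We do not prove it in general either. We do obtain it when $q$ is bounded, by \eqref{eq:N}, and when the norms $\norm{\phib_\ell}_1$ are bounded, by Corollary \ref{cor:l1}.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:setting} recalls the model in the harmonic domain, and Section \ref{sec:lasso} does the same for the estimator. Section \ref{sec:main} states the deviation bound, the deterministic bound and the oracle inequalities. The proofs are in Section \ref{sec:proofs}.

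\section{General setting}\label{sec:setting}

Let $a_{\ell,m}(t)$ and $a_{\ell,m;Z}(t)$, $\abs m\le\ell$, be the coefficients of $T(\cdot,t)$ and $Z(\cdot,t)$ in the orthonormal basis of real spherical harmonics. By isotropy, the $a_{\ell,m;Z}(t)$ are independent $\mathcal N(0,\ClZ)$ variables (see \cite{MP}). The operator $\Phi_j$ multiplies the $2\ell+1$ harmonics of degree $\ell$ by $\phi_{\ell;j}$, so \eqref{eq:model} reads
\begin{equation}\label{eq:AR}
a_{\ell,m}(t)=\sum_{j=1}^p\phi_{\ell;j}\,a_{\ell,m}(t-j)+a_{\ell,m;Z}(t).
\end{equation}
We use two textbook facts about this scalar equation \cite[Theorems 3.1.1 and 4.4.2]{BD}. Under Condition \ref{cond:st}, its stationary solution is a linear function of $\{a_{\ell,m;Z}(s):s\le t\}$, and it has spectral density $f_\ell(\nu)=\ClZ/(2\pi\abs{\phi_\ell(e^{-i\nu})}^2)$.

In particular, the processes $a_{\ell,m}$ are Gaussian and mutually independent, and $a_{\ell,m;Z}(t)$ is independent of $a_{\ell,m}(t-j)$ for $j\ge1$. Since $2\alpha_\ell\le2\pi f_\ell\le\beta_\ell$, Parseval's identity gives, for every finitely supported real sequence $u$,
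\begin{equation}\label{eq:cov}
2\alpha_\ell\norm u_2^2\le\operatorname{Var}\Bigl(\sum_tu_ta_{\ell,m}(t)\Bigr)=\int_{-\pi}^{\pi}\Bigl\lvert\sum_tu_te^{it\nu}\Bigr\rvert^2f_\ell(\nu)\,\mathrm d\nu\le\beta_\ell\norm u_2^2 .
\end{equation}

\section{LASSO estimation on the sphere}\label{sec:lasso}

Let $d_\ell=N(2\ell+1)$, and index the coordinates of $\R^{d_\ell}$ by the pairs $(m,t)$ with $\abs m\le\ell$ and $p<t\le n$. Let $Y_\ell$ and $E_\ell$ have entries $a_{\ell,m}(t)$ and $a_{\ell,m;Z}(t)$, and let $X_\ell$ be the $d_\ell\times p$ matrix whose $j$-th column has entries $a_{\ell,m}(t-j)$. Then $Y_\ell=X_\ell\phib_\ell+E_\ell$. We write
\[
\Gh_\ell=\frac{X_\ell'X_\ell}{d_\ell},\qquad \Gamma_\ell=\Ex\,\Gh_\ell,\qquad \xi_\ell=\frac{X_\ell'E_\ell}{d_\ell}
\]
for the Gram matrix, its mean and the empirical process.

Consider a candidate kernel with coefficients $\vartheta_0,\dots,\vartheta_{L_N-1}\in\R^p$. By Parseval's identity, \eqref{eq:lasso} equals, up to a term not depending on the kernel,
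\[
\sumL(2\ell+1)\Bigl(\frac1{d_\ell}\norm{Y_\ell-X_\ell\vartheta_\ell}_2^2+\lambda\norm{\vartheta_\ell}_1\Bigr).
\]
Hence each coefficient $\widehat\phib_\ell$ of $\kL$ minimizes its own bracket. Put $v_\ell=\widehat\phib_\ell-\phib_\ell$. From $\int_{-1}^1P_\ell P_{\ell'}=2\delta_{\ell\ell'}/(2\ell+1)$ and $\abs{P_\ell}\le1$ we get
\begin{equation}\label{eq:norms}
\begin{aligned}
\norm{\kL-\ka}_{L^2}^2&=\sumL\frac{2\ell+1}{8\pi^2}\norm{v_\ell}_2^2+\norm{\ka-\ka_N}_{L^2}^2,\\
\norm{\kL-\ka}_{L^\infty}&\le\sumL\frac{2\ell+1}{4\pi}\norm{v_\ell}_2+\norm{\ka-\ka_N}_{L^\infty}.
\end{aligned}
\end{equation}
It is therefore enough to bound $\norm{v_\ell}_2$.

\section{Main results}\label{sec:main}

Conditions \ref{cond:id} and \ref{cond:st} are assumed from now on.

\subsection{Deviation bound}

\begin{proposition}\label{prop:dev}
For $0<\varepsilon\le1$, let $\Se$ be the event that, for all $\ell\ge0$,
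\[
\max_{i,j}\abs{(\Gh_\ell-\Gamma_\ell)_{ij}}\le\varepsilon\beta_\ell\qquad\text{and}\qquad\norm{\xi_\ell}_\infty\le\frac{\varepsilon\,\ClZ}{\sqrt{\mumin}} .
\]
Then $\Prob(\Se)\ge1-5p^2e^{-N\varepsilon^2/8}$.
\end{proposition}

\subsection{A deterministic bound}

As in \cite{BM,CDV}, we write $A\sim RE(\alpha,\tau)$ if $u'Au\ge\alpha\norm u_2^2-\tau\norm u_1^2$ for all $u\in\R^p$.

\begin{proposition}\label{prop:det}
Fix $\ell<L_N$. Suppose that $\norm{\xi_\ell}_\infty\le\lambda/4$ and $\Gh_\ell\sim RE(\alpha,\tau)$, where $\alpha>0$ and $\tau\ge0$. If either $32q_\ell\tau\le\alpha$ or $16\tau\norm{\phib_\ell}_1\le\lambda$, then $\norm{v_\ell}_2\le2\lambda\sqrt{q_\ell}/\alpha$.
\end{proposition}

Inserting this in \eqref{eq:norms} gives the following at once.

\begin{corollary}\label{cor:cond}
Suppose that, for all $\ell<L_N$, $\norm{\xi_\ell}_\infty\le\lambda/4$ and $\Gh_\ell\sim RE(\alpha_\ell,\tau_\ell)$ with $q_\ell\tau_\ell\le\alpha_\ell/32$. Then \eqref{eq:L2} and \eqref{eq:Linf} hold with $1/(2\pi^2)$ and $1/(2\pi)$ in place of $1/(8\pi^2)$ and $1/(4\pi)$.
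\end{corollary}

The hypotheses of \cite[Theorem 4.12]{CDV} imply those of the corollary, because the deviation condition and the lower bound on $\lambda$ assumed there give $\norm{\xi_\ell}_\infty\le\lambda/4$.

\subsection{Oracle inequalities}

\begin{theorem}\label{th:precise}
Let $0<\varepsilon\le1$. Suppose that, for each $\ell<L_N$, we have $\lambda\ge4\varepsilon\,\ClZ/\sqrt{\mumin}$ and at least one of
\[
\mathrm{(a)}\quad 32\,\kappa_\ell\,q_\ell\,\varepsilon\le1,\qquad\qquad\mathrm{(b)}\quad\lambda\ge16\,\varepsilon\beta_\ell\norm{\phib_\ell}_1 .
\]
Then \eqref{eq:L2} and \eqref{eq:Linf} hold on $\Se$.
\end{theorem}

Theorem \ref{th:main} follows from alternative (a). Alternative (b) removes $q$ and $\kappa$ from the sample size.

\begin{corollary}\label{cor:l1}
Let $K\ge1$ be such that $\norm{\phib_\ell}_1\le K(1+\mumax)$ for all $\ell<L_N$, and let $c_0\ge20K$. Then Theorem \ref{th:main} holds with \eqref{eq:N} replaced by $N\ge24\log(pL_N)$.
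\end{corollary}

\begin{remark}
The event $\Se$ depends neither on $\lambda$ nor on $L_N$. If $\varepsilon^2=8(x+\log(5p^2))/N\le1$, it has probability at least $1-e^{-x}$. Thus, at a fixed confidence level, the factor $\log L_N$ is unnecessary: multipole $\ell$ provides $2\ell+1$ independent series, which makes the union bound over $\ell$ a geometric series. This multiplicity is exploited in a different way in \cite{SCB}, by rescaling the penalty.
\end{remark}

\subsection{On the constant $b_1$}\label{sub:const}

This subsection justifies Remark \ref{rem:b1} and is not used in the proofs of the results above. Put $\omega_N=c_3\max_{\ell<L_N}\kappa_\ell$, with $c_3\ge1$. Proposition 4.8 of \cite{CDV} asserts that, for $N$ large enough, with probability at least $1-c_1e^{-c_2N/\omega_N^2}$, one has $\Gh_\ell\sim RE(\alpha_\ell,\tau_\ell)$ for all $\ell<L_N$, where $\tau_\ell=\alpha_\ell\,\omega_N^2\log(pL_N)/N$.

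\begin{proposition}\label{prop:lower}
Let $\phib_0=0$ and $C_{0;Z}=1$. If $p$ divides $N$ and $0\le\tau\le1/(100p)$, then $\Gh_0\sim RE(1/2,\tau)$ fails with probability at least $\frac16e^{-4(N/p+1)}$.
\end{proposition}

For this model and $L_N=1$ we have $\omega_N=c_3$, $\alpha_0=1/2$, and $\tau_0\to0$ as $N\to\infty$. Comparing the two exponents gives $c_3^2\ge c_2p/4$. For an absolute constant $c_2$, this is $c_3^2\succeq p$.

\section{Proofs}\label{sec:proofs}

\begin{lemma}\label{lem:gauss}
Let $U,V\in\R^d$ be centered and jointly Gaussian, with covariance matrices of operator norm at most $a$ and $b$ respectively. Then, for $0<\varepsilon\le1$,
\[
\Prob\bigl(\abs{U'V-\Ex\,U'V}>\varepsilon d\sqrt{ab}\bigr)\le2e^{-d\varepsilon^2/8}.
\]
\end{lemma}

\begin{proof}
By scaling, take $a=b=1$. Write $U=Ag$ and $V=Bg$, where $g$ is standard Gaussian in $\R^{2d}$ and $A,B$ are $d\times2d$ matrices of operator norm at most $1$. Then $U'V=g'Mg$ with $M=(A'B+B'A)/2$. The eigenvalues $m_i$ of $M$ satisfy $\abs{m_i}\le1$ and, in terms of Frobenius norms, $\sum_im_i^2\le\norm{A'B}_F^2\le\norm B_F^2\le d$. By rotation invariance, $U'V-\Ex\,U'V$ has the law of $W=\sum_im_i(g_i^2-1)$. For $\abs y\le1/4$,
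\[
\log\Ex\,e^{y(g_1^2-1)}=\sum_{r\ge2}\frac{(2y)^r}{2r}\le\frac{y^2}{1-2\abs y}\le2y^2 .
\]
Hence $\Ex\,e^{\pm\varepsilon W/4}\le e^{d\varepsilon^2/8}$, and Markov's inequality gives $\Prob(\pm W>\varepsilon d)\le e^{-d\varepsilon^2/8}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dev}]
By \eqref{eq:cov} and independence over $m$, each column of $X_\ell$ has covariance of norm at most $\beta_\ell$. The vector $E_\ell$ has covariance $\ClZ I$, and $\Ex\,\xi_\ell=0$. Apply Lemma \ref{lem:gauss} to each pair of columns, equal or not, and to each column paired with $E_\ell$, noting that $\sqrt{\beta_\ell\ClZ}=\ClZ/\sqrt{\mumin}$. There are $p(p+3)/2\le2p^2$ pairs for each $\ell$. With $x=N\varepsilon^2/8$, we obtain
\[
1-\Prob(\Se)\le4p^2\sum_{\ell\ge0}e^{-(2\ell+1)x}=\frac{4p^2e^{-x}}{1-e^{-2x}} .
\]
This is at most $5p^2e^{-x}$ if $x\ge1$. If $x<1$, then $5p^2e^{-x}>1$ and there is nothing to prove.
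\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
We omit the index $\ell$, except in $q_\ell$. Since $\widehat\phib$ minimizes a convex function, zero is a subgradient at $\widehat\phib$. This means that
\[
\Gh v=\xi-\frac\lambda2s,\qquad\text{where}\quad\abs{s_j}\le1\quad\text{and}\quad s_j\widehat\phi_j=\abs{\widehat\phi_j}\quad\text{for all }j.
\]
We have both $s_jv_j\ge-\abs{v_j}$ and $s_jv_j\ge\abs{\widehat\phi_j}-\abs{\phi_j}\ge\abs{v_j}-2\abs{\phi_j}$, that is, $s_jv_j\ge\abs{v_j}-2\min\{\abs{v_j},\abs{\phi_j}\}$. Multiplying the identity above by $v'$, and using $v'\xi\le\lambda\norm v_1/4$ and the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:key}
v'\Gh v+\frac\lambda4\norm v_1\le\lambda\sum_{j=1}^p\min\{\abs{v_j},\abs{\phi_j}\}\le\lambda\min\bigl\{\sqrt{q_\ell}\,\norm v_2,\ \norm\phib_1\bigr\}.
\end{equation}
As $v'\Gh v\ge0$, it follows that $\norm v_1\le4\min\{\sqrt{q_\ell}\,\norm v_2,\norm\phib_1\}$. So $\tau\norm v_1^2$ is at most $\alpha\norm v_2^2/2$ under the first alternative, and at most $\lambda\norm v_1/4$ under the second. In either case, the $RE$ condition and \eqref{eq:key} give
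\[
\frac\alpha2\norm v_2^2\le v'\Gh v+\frac\lambda4\norm v_1\le\lambda\sqrt{q_\ell}\,\norm v_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:precise}]
On $\Se$ we have $\norm{\xi_\ell}_\infty\le\lambda/4$ and, by \eqref{eq:cov},
\[
u'\Gh_\ell u\ge u'\Gamma_\ell u-\varepsilon\beta_\ell\norm u_1^2\ge2\alpha_\ell\norm u_2^2-\varepsilon\beta_\ell\norm u_1^2,\qquad u\in\R^p .
\]
For $\alpha=2\alpha_\ell$ and $\tau=\varepsilon\beta_\ell$, the two alternatives of Proposition \ref{prop:det} are exactly (a) and (b). Thus $\norm{v_\ell}_2\le\lambda\sqrt{q_\ell}/\alpha_\ell$ for all $\ell<L_N$, and \eqref{eq:norms} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:l1}]
The claim is empty if $pL_N=1$. Otherwise, apply Theorem \ref{th:precise} with $\varepsilon=\sqrt{24\log(pL_N)/N}$. Under either set of hypotheses $\varepsilon\le1$, and $1-\Prob(\Se)\le5p^2(pL_N)^{-3}\le5/(pL_N)$. Since $1+1/\mumin\ge2/\sqrt{\mumin}$ and $c_0\ge\sqrt6$,
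\[
\lambda\ge\frac{b_2\,\varepsilon}{\sqrt{24}}\ge\frac{4\varepsilon\,\ClZ}{\sqrt{\mumin}} .
\]
In Theorem \ref{th:main}, the first condition in \eqref{eq:N} implies the second, because $q\le p$ and $9\cdot54^2>24\cdot32^2$. The second says that $32\kappa q\varepsilon\le1$, which gives (a). In Corollary \ref{cor:l1}, we have $b_2\ge80K\beta_\ell(1+\mumax)\ge16\sqrt{24}\,\beta_\ell\norm{\phib_\ell}_1$, which gives (b).
\end{proof}

This completes the proof of the oracle inequalities. It remains to check the example of Section \ref{sub:const}.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The variables $a_{0,0}(1),\dots,a_{0,0}(n)$ are independent and standard Gaussian. Split them into $N/p+1$ consecutive blocks of length $p$, and write each variable as its block mean plus a residual. The means are independent of each other and of the residuals. For $u=p^{-1/2}(1,\dots,1)'$, decompose accordingly $X_0u=w+r$.

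With probability $\Prob(\abs{\mathcal N(0,1)}\le1/20)^{N/p+1}\ge e^{-4(N/p+1)}$, all block means are at most $1/(20\sqrt p)$ in absolute value, and then $\norm w_\infty\le1/20$.

A window $\{t-p,\dots,t-1\}$ meets two consecutive blocks in $p-h$ and $h$ points, and each $h=0,\dots,p-1$ occurs equally often. The corresponding entry of $r$ has variance $2h(p-h)/p^2$, whose average over $h$ is at most $1/3$. By Markov's inequality, $\norm r_2^2/N\le2/5$ with probability at least $1/6$.

On the intersection of these two independent events,
\[
u'\Gh_0u\le\bigl(\sqrt{2/5}+1/20\bigr)^2<0.49\le\tfrac12\norm u_2^2-\tau\norm u_1^2 .\qedhere
\]
\end{proof}

\end{document}
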